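\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mj}{\mathcal{J}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\mz}{\mathcal{Z}}
\newcommand{\pf}{\mathcal{P}_f}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{A short construction of wandering branching points}
\author{Claude}
\date{Autonomous unpublished manuscript}

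\begin{document}

\begin{abstract}
Blokh and Oversteegen discovered that a cubic Julia set may be a dendrite with a branching point whose orbit is infinite and avoids the critical points. We give a short proof of this theorem which relies only on textbook results. Like Buff, Canela and Roesch, we perturb postcritically finite polynomials. Ours have both fixed rays landing at one fixed point, which the two critical points reach independently of each other. The combinatorics then reduces to counting preimages, and the examples are provided by the Baire Theorem.
\end{abstract}

\maketitle

\section*{Notations}

\begin{itemize}
\item $D(p,r)$ is the open disk of center $p$ and radius $r$, and $\D:=D(0,1)$.
\item $\T:=\R/\Z$ is the circle of angles, and $\|\cdot\|$ is the supremum norm on $\T$.
\item $f^{\circ n}$ is the $n$-th iterate of $f$.
\end{itemize}

\section*{Introduction}

Let $f:\C\to\C$ be a polynomial of degree at least $2$. A point is \emph{preperiodic} if its orbit under $f$ is finite, and \emph{precritical} if its orbit contains a critical point. The points whose orbit is bounded form the filled-in Julia set $\mk_f$, and the Julia set is $\mj_f:=\partial\mk_f$. We call $f$ \emph{dendritic} when $\mj_f$ is a dendrite, that is, a locally connected continuum without simple closed curves. In that case $\mk_f=\mj_f$. A \emph{branching point} is a point whose removal cuts $\mj_f$ into three or more components.

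Thurston \cite{Th} showed that every branching point of a locally connected quadratic Julia set is preperiodic or precritical. This fails in degree three \cite{BO1,BO2}.

\begin{theorem}[Blokh--Oversteegen]\label{thm:main}
There is a dendritic cubic polynomial whose Julia set has a branching point that is neither preperiodic nor precritical.
\end{theorem}

The original proof, and the more flexible one of Blokh, Curry and Oversteegen \cite{BCO}, build an invariant lamination with a wandering triangle. They then realize it by a polynomial, using the work of Kiwi \cite{Ki} and a further argument for local connectivity. Buff, Canela and Roesch \cite{BCR} gave a proof which deals with polynomials throughout. They take a limit of maps for which one critical point falls on the other, and they follow the center of the tree spanned by three marked points of the Julia set.

We keep the scheme of \cite{BCR}: perturb a postcritically finite polynomial so that a branching point takes longer to reach a critical point, and pass to the limit in the Carath\'eodory loops. The proof is shorter for three reasons.
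\begin{itemize}
\item We perturb a different class of maps, modeled on $z^3+\frac{3\sqrt3}{2}z$. The only condition on their rays is that the two fixed rays land together. No other configuration has to be set up or carried along, and the combinatorial work consists in counting preimages twice (Lemma~\ref{lem:rays} and \S\ref{sec:tripod}).
\item We follow three rays with a common landing point. This is a closed condition, so that we need not study arcs in converging dendrites.
\item The convergence of Carath\'eodory loops comes from a direct induction along the rays, without puzzles or orbifold metrics.
\end{itemize}
Besides the scheme, we borrow two short arguments from \cite{BCR}, and reproduce them in full: the proof of Lemma~\ref{lem:complete}, and the use of an isolated postcritically finite parameter in \S\ref{sec:perturb}. Letting the two critical points act in turn is an idea common to all the constructions above.

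In \S\ref{sec:key} we state three key results, and in \S\ref{sec:proof} we deduce Theorem~\ref{thm:main} from them. The two results on Carath\'eodory loops are proved in \S\ref{sec:loops}, and the Key Proposition in \S\ref{sec:keyprop}.

\section{Definitions and key results}\label{sec:key}

\subsection{Dendritic polynomials}

All our polynomials belong to the family
\[f(z)=z^3-\tfrac32(a+b)z^2+3abz,\qquad (a,b)\in\C^2.\]
Such a map fixes $0$ and has critical points $a_f:=a$ and $b_f:=b$. We identify $f$ with the point $(a_f,b_f)$ of $\C^2$. We use the following classical facts.
\begin{enumerate}
\item[(F1)] The set $\mk_f$ is connected if and only if it contains $a_f$ and $b_f$, which is a closed condition on $f$. There is then a conformal isomorphism $\phi_f:\C\setminus\overline\D\to\C\setminus\mk_f$ with $\phi_f(w)=w+O(1)$ at infinity and $f(\phi_f(w))=\phi_f(w^3)$. It depends continuously on $f$ for locally uniform convergence. It extends continuously to $\C\setminus\D$ if and only if $\mj_f$ is locally connected. (See \cite{DH} and \cite[\S\S9, 17, 18]{Mi}.) Since $0\in\mk_f$, the Koebe Theorem gives $\mk_f\subset\overline D(0,4)$.
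\item[(F2)] If both critical points eventually map to a repelling fixed point, then $f$ is dendritic \cite[Th.~V.4.2]{CG}.
\end{enumerate}

Let $\DD$ be the set of dendritic polynomials in our family. For $f\in\DD$ and $\theta\in\T$, the \emph{ray} of angle $\theta$ is the curve $\tau\mapsto R_f(\theta,\tau):=\phi_f({\rm e}^{\tau+2\pi{\rm i}\theta})$, $\tau>0$. It lands at $\gamma_f(\theta):=\phi_f({\rm e}^{2\pi{\rm i}\theta})$. The continuous surjection $\gamma_f:\T\to\mj_f$ is the \emph{Carath\'eodory loop}. It satisfies $f(\gamma_f(\theta))=\gamma_f(3\theta)$.

If $n\geq2$ rays land at $z$, then together with $z$ they cut the plane into $n$ open \emph{sectors}. Any other ray lands either at $z$ or in the sector which contains it. If $f$ has local degree $d$ at $z$, each ray landing at $f(z)$ is the image of exactly $d$ rays landing at $z$. In addition:
\begin{enumerate}
\item[(F3)] If a fixed ray lands at $z$, then every ray landing at $z$ is fixed, and so has angle $0$ or $1/2$ \cite[Lemma~18.12]{Mi}.
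\end{enumerate}

\begin{lemma}[Completeness]\label{lem:complete}
The set $\DD$ is complete for the distance
\[{\rm d}(f,g):=|a_f-a_g|+|b_f-b_g|+\|\gamma_f-\gamma_g\|.\]
\end{lemma}

\subsection{Admissible polynomials}

Let $\mz_f$ be the set of points which eventually map to $0$ and are not precritical. When $f'(0)\neq0$, these are the simple zeros of the iterates of $f$. The following class replaces the class of the same name in \cite{BCR}.

\begin{definition}
A polynomial $f$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $|f'(0)|>1$, $a_f\neq b_f$, and both critical values belong to $\mz_f\setminus\{0\}$;
\item[(A2)] $\gamma_f(0)=\gamma_f(1/2)=0$.
\end{enumerate}
\end{definition}

Condition (A2) makes sense because (A1) and (F2) imply $f\in\DD$.

Let $f$ be admissible. The union $\pf$ of the orbits of the critical values is finite. By (F3), exactly two rays land at each point of $\mz_f$, and so exactly four land at each critical point. Since the critical values are not precritical, \emph{an orbit passes through a critical point at most once}. In particular, the iterates of $f$ have local degree at most $2$ everywhere.

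\begin{definition}
A \emph{tripod} of an admissible polynomial $f$ is a triple $\Theta\in\T^3$ of distinct angles whose rays land at a common precritical point $\xi$. Its \emph{depth} is the unique integer $j\geq0$ for which $f^{\circ j}(\xi)$ is critical.
\end{definition}

The first $j$ points of the orbit of $\xi$ are then noncritical. They are also distinct, since the critical points are not periodic.

\begin{proposition}[Key Proposition]\label{prop:key}
Let $\Theta$ be a tripod of an admissible polynomial $f$. There are admissible polynomials $g_m\neq f$ with tripods $\Theta_m$ such that $g_m\to f$ in $\C^2$, $\Theta_m\to\Theta$, and the depth of $\Theta_m$ tends to infinity.
\end{proposition}

\begin{lemma}[Continuity of the loop]\label{lem:continuity}
If a sequence $\{g_m\}$ in $\DD$ converges in $\C^2$ to an admissible polynomial $f$, then $\|\gamma_{g_m}-\gamma_f\|\to0$.
\end{lemma}

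\section{Existence of wandering branching points}\label{sec:proof}

In this section we take the three results of \S\ref{sec:key} for granted.

\subsection{A first admissible polynomial}

Let $f_0(z):=z^3+\lambda z$ with $\lambda:=3\sqrt3/2>1$. Its critical points are $\pm{\rm i}\sqrt{\lambda/3}$. Its critical values are $\pm{\rm i}\sqrt\lambda$, and these are simple zeros of $f_0$. The map is real and every nonzero real number escapes, so the rays of angles $0$ and $1/2$ are the two real half-lines ending at $0$. Thus $f_0$ is admissible. Any three of the four rays landing at a critical point give a tripod.

\subsection{Proof of Theorem~\ref{thm:main}}

Consider the pairs $(f,\Theta)$ where $f$ is admissible and $\Theta$ is a tripod of $f$. Let $\XX$ be the closure of the set of these pairs in $(\DD,{\rm d})\times\T^3$. It is nonempty, and it is complete by Lemma~\ref{lem:complete}. For every $(f,(\theta_1,\theta_2,\theta_3))\in\XX$ we have
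\[\gamma_f(\theta_1)=\gamma_f(\theta_2)=\gamma_f(\theta_3)=:\xi,\]
and $\xi$ is a continuous function on $\XX$. Hence the following two conditions define an open subset $\XX_n$ of $\XX$:
\begin{itemize}
\item the angles $\theta_1$, $\theta_2$, $\theta_3$ are distinct;
\item the points $\xi,f(\xi),\ldots,f^{\circ n}(\xi)$ are distinct and noncritical.
\end{itemize}
They are satisfied by all tripods of depth greater than $n$. By Proposition~\ref{prop:key} and Lemma~\ref{lem:continuity}, $\XX_n$ is therefore dense in $\XX$. By the Baire Theorem, there is a pair $(f,\Theta)$ in $\bigcap_n\XX_n$.

The polynomial $f$ is dendritic, and the point $\xi$ is neither preperiodic nor precritical. Three distinct rays land at $\xi$, and they bound three disjoint open sectors which cover $\mj_f\setminus\{\xi\}$. The loop $\gamma_f$ is not constant on any arc, because some iterate of $\theta\mapsto3\theta$ maps this arc onto $\T$. So each sector meets $\mj_f$, and $\xi$ is a branching point. \qed

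\begin{remark}
Since $g_m\neq f$ in Proposition~\ref{prop:key}, excluding any one polynomial is also an open and dense condition in $\XX$. Thus every neighborhood of $f_0$ contains uncountably many examples.
\end{remark}

\section{Limits of Carath\'eodory loops}\label{sec:loops}

\subsection{Proof of Lemma~\ref{lem:complete}}

Let $\{f_n\}$ be a Cauchy sequence in $(\DD,{\rm d})$. Then $f_n\to f$ in $\C^2$ and $\gamma_{f_n}\to\gamma$ uniformly, for some $f$ and $\gamma$. By the Maximum Principle, the bounded functions $\phi_{f_n}(w)-w$ converge uniformly on $\C\setminus\D$. By (F1), $\mk_f$ is connected and $\lim\phi_{f_n}$ is a continuous extension of $\phi_f$. Its boundary values are given by $\gamma$, so $\mj_f=\gamma(\T)$ is a locally connected continuum.

The maps $\phi_{f_n}:\C\setminus\D\to\C$ are onto and at uniformly bounded distance from the identity, so their limit is onto. Hence $\mk_f=\gamma(\T)=\mj_f$ has empty interior. A simple closed curve in $\mj_f$ would bound an open subset of $\mk_f$, so there is none. Thus $f\in\DD$ and $\gamma_f=\gamma$. \qed

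\subsection{Proof of Lemma~\ref{lem:continuity}}

Let $f$ be admissible and set $B:=\overline D(0,8)$. We need an easy case of the well-known shrinking of preimages (see \cite{CJY}), and we include the standard proof.

\begin{lemma}\label{lem:shrink}
For every sufficiently small $\delta>0$ there is an integer $N\geq1$ such that, for all connected sets $C\subset\C$,
\[f^{\circ N}(C)\subset B\ \text{ and }\ \diam f^{\circ N}(C)\leq3\delta\quad\Longrightarrow\quad\diam C\leq\delta.\]
\end{lemma}

\begin{proof}
Given $p\in B$, choose $r>0$ with $D(p,r)\cap\pf\subset\{p\}$. If $V$ is a component of $f^{-n}(D(p,r))$, the proper map $f^{\circ n}:V\to D(p,r)$ is ramified at most above $p$. It is therefore conformally equivalent to $w\mapsto w^d$ on $\D$, and we know that $d\leq2$. So there is a holomorphic surjection $\psi:\D\to V$ with $f^{\circ n}(\psi(w))=p+rw^2$.

As $n$ and $V$ vary, the maps $\psi$ are uniformly bounded. Their limits as $n\to\infty$ take values in $\mk_f$, which has empty interior, so these limits are constant. Each component of $f^{-n}(D(p,r/4))$ lies in some $\psi(D(0,1/2))$. Hence the largest diameter of such a component tends to $0$ as $n\to\infty$.

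Cover $B$ by finitely many of the disks $D(p,r/4)$. If $3\delta$ is less than a Lebesgue number of this cover, any large $N$ has the required property.
\end{proof}

Fix a small $\delta\in(0,1)$ and a corresponding $N$. Given $\tau_0\in(0,\log2)$, consider for $g\in\DD$ the ray segments
\[S_g^n(\theta):=\bigl\{R_g(\theta,\tau)~;~\tau_0/3^{nN}\leq\tau\leq\tau_0\bigr\},\qquad n\geq1,\quad\theta\in\T.\]
They lie in $\overline D(0,7)$, since $|\phi_g(w)-w|\leq5$ by (F1) and the Maximum Principle. As $\phi_f$ is continuous up to the unit circle, we may fix $\tau_0$ so that $\diam S_f^1(\theta)\leq\delta/2$ for all $\theta$. If $g\in\DD$ is close enough to $f$ in $\C^2$, then for all $\theta\in\T$ and $z\in B$,
\[\diam S_g^1(\theta)\leq\delta,\qquad|R_g(\theta,\tau_0)-R_f(\theta,\tau_0)|\leq\delta,\qquad|g^{\circ N}(z)-f^{\circ N}(z)|\leq\delta/2.\]

For such a map $g$, we claim that $\diam S_g^n(\theta)\leq2\delta$ for all $n$ and $\theta$. This holds for $n=1$. Assume it holds for some $n$ and all $\theta$. The segment $S_g^{n+1}(\theta)$ is the union of $S_g^1(\theta)$ and an adjacent arc $C$ with $g^{\circ N}(C)=S_g^n(3^N\theta)$. Then $f^{\circ N}(C)$ lies in $B$ and has diameter at most $3\delta$. Lemma~\ref{lem:shrink} gives $\diam C\leq\delta$, and the claim follows.

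Letting $n\to\infty$, we get $|\gamma_g(\theta)-R_g(\theta,\tau_0)|\leq2\delta$. This applies to $f$ as well as to $g$, so $\|\gamma_g-\gamma_f\|\leq5\delta$. \qed

\section{Proof of the Key Proposition}\label{sec:keyprop}

Here is the idea (see Figure~\ref{fig:split}). Say the rays of the tripod land at a point $\xi$ whose orbit contains $a$. Some iterate of $f$ maps a neighborhood of $\xi$ to a neighborhood of $0$ with degree $2$. Close to $0$ there is a branching point $x_m$ which maps in $m$ steps to the \emph{other} critical point $b$. We move the critical value of the degree $2$ map from $0$ to a point $y_m$ in a small branch attached at $x_m$. Then $\xi$ splits into the two preimages of $x_m$, and one of them inherits the tripod.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[font=\scriptsize,scale=0.95]
\draw[very thick] (-1,1.5)--(0,0.5)--(1,1.5);
\draw[very thick] (-1,-1.5)--(0,-0.5)--(1,-1.5);
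\draw[very thick] (0,-0.5)--(0,0.5);
\draw[dashed] (0,0)--(1.6,0) node[right]{$\theta_1+\eps s$};
\draw[dashed] (0,0)--(-1.6,0) node[left]{$\theta_3+\eps s$};
\draw (0,0.5)--(1.6,0.5) node[right]{$\theta_1+\eps v$};
\draw (0,0.5)--(-1.6,0.5) node[left]{$\theta_3+\eps u$};
\draw (0,0.5)--(0,1.6) node[above]{$\theta_2-\eps t$};
\draw (0,-0.5)--(-1.6,-0.5) node[left]{$\theta_3+\eps v$};
\fill (0,0.5) circle (2pt);
\fill (0,-0.5) circle (2pt);
\fill (0,0) circle (2pt) node[below right]{$\zeta_m$};
\draw[->] (2.8,-0.9)--(4.4,-0.9) node[midway,below]{$g_m^{\circ N}$};
\begin{scope}[xshift=6.6cm]
\draw[very thick] (0,-1.5)--(0,1.5);
\draw[very thick] (0,0)--(0.9,0);
\draw[dashed] (0.9,0)--(1.8,0) node[right]{$s/3^m$};
\draw (0,0)--(1.8,0.9) node[right]{$v/3^m$};
\draw (0,0)--(1.8,-0.9) node[right]{$u/3^m$};
\draw (0,0)--(-1.9,0);
\node[above] at (-1.2,0) {$1/2-t/3^m$};
\fill (0,0) circle (2pt) node[below left]{$x_m$};
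\fill (0.9,0) circle (2pt) node[below right]{$y_m$};
\fill (0,-1.1) circle (2pt) node[left]{$0$};
\end{scope}
\end{tikzpicture}
\caption{The perturbed map near $\xi$ (left) and near $0$ (right), schematically. Thick arcs lie in the Julia set. The other lines are rays, labeled by their angles.}\label{fig:split}
\end{figure}

\subsection{Two lemmas on preimages}

The first lemma will provide $x_m$ and the second $y_m$.

\begin{lemma}\label{lem:rays}
Let $g$ be admissible and let $0<u<v<1/6$. Set $t:=1/6-v$. Assume that the rays of angles $u$, $v$ and $v+1/3=1/2-t$ land at a critical point $b$. Then, for every $m\geq0$, the rays of angles
\[u/3^m,\qquad v/3^m\qquad\text{and}\qquad1/2-t/3^m\]
land at a common point of $g^{-m}(b)$.
\end{lemma}

\begin{proof}
The rays of angles $0$ and $1/2$ with their landing point, and the rays of angles $v$ and $v+1/3$ with theirs, form two disjoint curves. Let $S$ be the open strip between them. The sets $\gamma_g([1/2,1])$ and $\gamma_g([v,v+1/3])$ lie in different components of $\C\setminus S$. Both are mapped onto $\mj_g$, since both arcs have length at least $1/3$. As $g$ has degree $3$, a point of $\mj_g$ has at most one preimage in $S$.

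Let $m\geq1$. The three angles belong to $(0,v)\cup(1/2-t,1/2)$, so the three rays lie in $S$. Their landing points are mapped to $b$ by $g^{\circ m}$. They differ from $0$, and from $b$, which is not periodic. So they lie in $S$. By induction on $m$ they have the same image under $g$, hence they coincide.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $f$ be admissible. For a dense set of $s\in(0,1)$, we have $\gamma_f(s/3^m)\in\mz_f$ for all $m\geq0$.
\end{lemma}

\begin{proof}
The critical points are simple and the degree is odd, so every point has a noncritical preimage. The point $0$ has three of them. Thus $f$ maps the proper subset $\mz_f\setminus\{0\}$ of $\mz_f$ onto $\mz_f$, and $\mz_f$ is infinite. Pick a point $\gamma_f(\theta)$ in $\mz_f\setminus\pf$. All its iterated preimages belong to $\mz_f$. So we may take for $s$ any iterated preimage of $\theta$ under tripling.
\end{proof}

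\subsection{Normalization}

Let $f$ be admissible, with critical points $a$ and $b$. Let $\Theta=(\theta_1,\theta_2,\theta_3)$ be a tripod of depth $j$ whose rays land at $\xi$. Exchanging $a$ and $b$ if necessary, we assume that $f^{\circ j}(\xi)=a$. Fix $k$ with $f^{\circ k}(a)=f^{\circ k}(b)=0$ and set $N:=j+k$.

Conjugating by $z\mapsto-z$ adds $1/2$ to all angles, and conjugating by $z\mapsto\bar z$ changes their signs. Both operations preserve our family and admissibility.

The map $f^{\circ N}$ has a double zero at $\xi$. Of the four rays landing at $\xi$, it sends two to each fixed ray. Using the first conjugacy and renumbering the angles, we may thus assume that $\theta_1,\theta_2,\theta_3$ are in counterclockwise order and that
\begin{equation}\label{eq:angles}
3^N\theta_1=3^N\theta_3=0\quad\text{and}\quad3^N\theta_2=1/2\quad\text{in }\T.
\end{equation}

The four rays landing at $b$ lie on the same side of the two fixed rays. Using the second conjugacy, and then exchanging $\theta_1$ and $\theta_3$ to restore their order, we may assume that the angles of these four rays belong to $(0,1/2)$. They form two pairs, each with a single image under tripling. So they are $u$, $v$, $u+1/3$ and $v+1/3$, for some $0<u<v<1/6$. We set $t:=1/6-v$ and fix $s$ as in Lemma~\ref{lem:dense} with
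\[u<s<v.\]

\subsection{The perturbation}\label{sec:perturb}

Choose $\kappa>1$, a disk $\Delta$ centered at $0$ and a neighborhood $\UU$ of $f$ in $\C^2$ such that every $g\in\UU$ is injective on $\overline\Delta$ and satisfies $|g(z)|\geq\kappa|z|$ there. Let $h_g:\Delta\to\Delta$ be the inverse branch of $g$ fixing $0$.

Choose $q$ with $\gamma_f([0,s/3^q])\subset\Delta$. The point $\gamma_f(s/3^q)$ is a simple zero of some iterate $f^{\circ n}$. Shrinking $\UU$, we may follow it holomorphically as a simple zero $y_q(g)\in\Delta$ of $g^{\circ n}$. For $m\geq q$, set
\[y_m(g):=h_g^{\circ(m-q)}\bigl(y_q(g)\bigr)\in\mz_g.\]
These holomorphic functions of $g$ tend to $0$ uniformly on $\UU$.

Consider the polynomial map
\[\Phi:\C^2\to\C^2,\qquad\Phi(g):=\bigl(g^{\circ k}(a_g),g^{\circ k}(b_g)\bigr).\]
The algebraic set $\Phi^{-1}(0)$ is bounded by (F1), hence finite. So $f$ is an isolated zero of $\Phi$. We apply the Hurwitz Theorem in two variables: if holomorphic maps $\Phi_m:\UU\to\C^2$ converge uniformly to a map with an isolated zero at $f$, then for large $m$ they have zeros tending to $f$. (An isolated zero has positive topological degree; see \cite[Ch.~5, \S2]{GH}.) With $\Phi_m:=\Phi-(y_m,0)$, we obtain polynomials $g_m\to f$, with critical points $a_m\to a$ and $b_m\to b$, such that
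\begin{equation}\label{eq:relations}
g_m^{\circ k}(a_m)=y_m(g_m)\quad\text{and}\quad g_m^{\circ k}(b_m)=0.
\end{equation}
From now on $m$ is large.

\smallskip
\emph{The map $g_m$ is admissible.} By continuity, $0$ is repelling, $a_m\neq b_m$, the critical values of $g_m$ are nonzero, and the derivative of $g_m^{\circ(k-1)}$ does not vanish at these values. Together with \eqref{eq:relations}, this gives (A1). So $g_m\in\DD$, and by Lemma~\ref{lem:continuity} the loops $\gamma_m:=\gamma_{g_m}$ converge uniformly to $\gamma_f$. The fixed points $\gamma_m(0)$ and $\gamma_m(1/2)$ then lie in $\Delta$, where $0$ is the only fixed point. This gives (A2).

\subsection{The new tripod}\label{sec:tripod}

We locate landing points by means of the following consequence of the Rouch\'e Theorem.
\begin{enumerate}
\item[$(\ast)$] If $f^{\circ\ell}$ has local degree $d$ at $z$, then $z$ has a neighborhood in which, for all large $m$, the map $g_m^{\circ\ell}$ takes no value more than $d$ times, counting multiplicities.
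\end{enumerate}

\smallskip
\emph{The rays at $x_m$.} Let $\theta\in\{u,v,v+1/3\}$. By (F3), $3^k\theta\in\{0,1/2\}$, so $\gamma_m(\theta)$ is a zero of $g_m^{\circ k}$. It tends to $b$, and so does the double zero $b_m$. By $(\ast)$ with $d=2$, we have $\gamma_m(\theta)=b_m$. Lemma~\ref{lem:rays} now applies to $g_m$ and provides a point
\begin{equation}\label{eq:x}
x_m:=\gamma_m(u/3^m)=\gamma_m(v/3^m)=\gamma_m(1/2-t/3^m)\quad\text{with}\quad g_m^{\circ m}(x_m)=b_m.
\end{equation}

\smallskip
\emph{The ray at $y_m$.} In the same way, $\gamma_m(s/3^q)$ is a zero of $g_m^{\circ n}$ tending to $y_q(f)$. By $(\ast)$ with $d=1$, it equals $y_q(g_m)$. Since $\gamma_m([0,s/3^q])\subset\Delta$, the branch $h_{g_m}$ sends $\gamma_m(s/3^i)$ to $\gamma_m(s/3^{i+1})$ for all $i\geq q$. Writing $y_m$ for $y_m(g_m)$, we get
\begin{equation}\label{eq:y}
y_m=\gamma_m(s/3^m).
\end{equation}
By (F3), $y_m\neq0$, so that $g_m\neq f$. Also $y_m\neq x_m$, since $x_m$ is precritical and $y_m$ is not.

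\smallskip
\emph{The rays near $\xi$.} Set $\eps:=3^{-N-m}$. Since $u<s<v$, the six angles
\[\theta_1+\eps s,\quad\underbrace{\theta_1+\eps v,\quad\theta_2-\eps t,\quad\theta_3+\eps u}_{\textstyle=:\Theta_m},\quad\theta_3+\eps s,\quad\theta_3+\eps v\]
are distinct and in counterclockwise order. Their images under $\gamma_m$ tend to $\xi$, because $\gamma_m\to\gamma_f$ uniformly. By \eqref{eq:angles}, \eqref{eq:x} and \eqref{eq:y}, the map $g_m^{\circ N}$ sends $\gamma_m(\theta_1+\eps s)$ and $\gamma_m(\theta_3+\eps s)$ to $y_m$, and the other four landing points to $x_m$. By $(\ast)$, it takes each value at most twice near $\xi$.

As $f^{\circ j}$ is locally invertible at $\xi$, there are points $\zeta_m\to\xi$ with $g_m^{\circ j}(\zeta_m)=a_m$. By \eqref{eq:relations}, $\zeta_m$ is a double preimage of $y_m$ under $g_m^{\circ N}$, hence the only one near $\xi$. So the rays of angles $\theta_1+\eps s$ and $\theta_3+\eps s$ both land at $\zeta_m$, and they bound two sectors.

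The other four rays do not land at $\zeta_m$, since $x_m\neq y_m$. Thus the three rays of $\Theta_m$ land in one sector, and the ray of angle $\theta_3+\eps v$ lands in the other. The latter accounts for one preimage of $x_m$ near $\xi$, and there are at most two. Consequently, the three rays of $\Theta_m$ land at the same point.

This point is mapped to $b_m$ by $g_m^{\circ(N+m)}$. So $\Theta_m$ is a tripod of $g_m$ of depth $N+m$, and $\Theta_m\to\Theta$. This proves Proposition~\ref{prop:key}. \qed

\begin{thebibliography}{BCO}

\bibitem[BCO]{BCO} A.~Blokh, C.~Curry and L.~Oversteegen, \emph{Cubic critical portraits and polynomials with wandering gaps}, Ergodic Theory Dynam. Systems \textbf{33} (2013); arXiv:1003.4467.

\bibitem[BO1]{BO1} A.~Blokh and L.~Oversteegen, \emph{Wandering triangles exist}, C. R. Math. Acad. Sci. Paris \textbf{339} (2004), 365--370.

\bibitem[BO2]{BO2} A.~Blokh and L.~Oversteegen, \emph{Wandering gaps for weakly hyperbolic polynomials}, in: Complex Dynamics: Families and Friends, A K Peters, 2009.

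\bibitem[BCR]{BCR} X.~Buff, J.~Canela and P.~Roesch, \emph{Julia sets with a wandering branching point}, Indiana Univ. Math. J. \textbf{69} (2020); arXiv:1801.09539.

\bibitem[CG]{CG} L.~Carleson and T.~W.~Gamelin, \emph{Complex Dynamics}, Springer, 1993.

\bibitem[CJY]{CJY} L.~Carleson, P.~W.~Jones and J.-C.~Yoccoz, \emph{Julia and John}, Bol. Soc. Brasil. Mat. \textbf{25} (1994), 1--30.

\bibitem[DH]{DH} A.~Douady and J.~H.~Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes}, Publ. Math. d'Orsay, 1984--1985.

\bibitem[GH]{GH} P.~Griffiths and J.~Harris, \emph{Principles of Algebraic Geometry}, Wiley, 1978.

\bibitem[Ki]{Ki} J.~Kiwi, \emph{Real laminations and the topological dynamics of complex polynomials}, Adv. Math. \textbf{184} (2004), 207--267.

\bibitem[Mi]{Mi} J.~Milnor, \emph{Dynamics in One Complex Variable}, third edition, Ann. of Math. Studies 160, Princeton University Press, 2006.

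\bibitem[Th]{Th} W.~P.~Thurston, \emph{On the geometry and dynamics of iterated rational maps}, in: Complex Dynamics: Families and Friends, A K Peters, 2009.

\end{thebibliography}

\end{document}
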